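\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{Total reflection and the threshold of nonlinear supratransmission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sine-Gordon medium driven at one end in its band gap is expected to reflect the signal below an amplitude threshold and to absorb it above. We determine which periodic drives are compatible with bounded energy on the half-line, assuming nothing about the form of the response. Leaving aside one class of transcendental meromorphic waveforms, they are exactly the boundary values of standing multi-breathers. It follows that a harmonic drive, Dirichlet or Neumann, supplies unbounded energy at every amplitude and frequency, from every initial state. Among the remaining Dirichlet waveforms with half-wave symmetry, the reflected amplitudes have supremum $4\sum\arccos(n\Omega)$, summed over odd $n$ with $n\Omega<1$. This is the threshold of Geniet and Leon for $\Omega\ge1/3$, and it is larger for $\Omega<1/3$. Their Josephson threshold $2(1-\Omega^2)$ is obtained, for $\Omega\ge1/3$, in a class of Neumann drives that contains the harmonic and breather-shaped ones.
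\end{abstract}

\section{Introduction}

Geniet and Leon discovered that a chain of pendula, shaken at one end at a frequency $\Omega<1$ inside its forbidden band, begins to emit solitons when the amplitude is large enough \cite{GL1}. They named the effect \emph{nonlinear supratransmission}, and later observed it in a mechanical experiment and in simulations of a Josephson line \cite{GL2}. Fitting a static breather to the boundary, they predicted in the continuous limit the thresholds
\begin{equation}\label{GL}
A_s=4\arccos\Omega,\qquad B_s=2(1-\Omega^2)
\end{equation}
for a prescribed angle and a prescribed gradient respectively. The mathematical analysis was left open.

The threshold has since been interpreted as an instability of the evanescent wave \cite{Leon} and as the turning point of a branch of such waves \cite{Sus,Ang}, and it is still studied in new lattices \cite{Ahm}. These works combine approximations, particular solutions and numerics. They do not exclude that the medium settles into some other state of bounded energy. In the theory of integrable boundary problems, admissible periodic data have been studied for the Schr\"odinger equation, under the assumption that the unknown boundary value also becomes periodic \cite{BKS,LF}. For sine-Gordon this value has been computed to third order in the amplitude \cite{Hw}.

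Our aim is to decide, from the drive alone, whether the energy can remain bounded. The amplitude and the initial data are arbitrary, and periodicity of the reflecting state will be a conclusion. The answer resembles a result for a linear problem, the driven delta well, where sinusoidal forcing always ionizes while certain rational waveforms do not \cite{CCLR}.

Section \ref{sec:line} sets up the model and states the results. In section \ref{sec:energy} an energy bound is shown to produce a boundary state without radiation. Section \ref{sec:complex} continues this state to complex time with the tau function of Segal and Wilson \cite{SW,Wid}, used for reflectionless Schr\"odinger potentials in \cite{Kot2}. In section \ref{sec:state} we show that its complex singularities form a pattern with finitely many symbols. Periodicity then follows in the spirit of Kotani's theorem on finitely valued potentials \cite{Kot1}, and the state is identified. The two thresholds are derived in sections \ref{sec:threshold} and \ref{sec:jos}.

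\section{The sine-Gordon line}\label{sec:line}

\subsection{Generalities}

We consider the continuous limit of the chain,
\begin{equation}\label{SG}
u_{tt}-u_{xx}+\sin u=0\quad(x>0),\qquad f(t)=u(0,t),\quad g(t)=u_x(0,t).
\end{equation}
The \emph{drive} is either $f\in C^1$ (Dirichlet) or $g\in C^0$ (Neumann). It is nonconstant and has period $T=2\pi/\Omega$, with any $\Omega>0$. We call $f_t$ in the first case, and $g$ in the second, the \emph{signal}. The other one of these two functions is the \emph{response} $w$.

Solutions are understood to have finite energy,
\[
E(t)=\int_0^\infty\Big[\tfrac12u_t^2+\tfrac12u_x^2+1-\cos u\Big]dx,\qquad \dot E=-f_tg .
\]
By d'Alembert's formula $f_t$ and $g$ are locally square integrable. The identities used below extend from smooth solutions by approximation.

A drive is \emph{totally reflected} if there is an $E_0$ such that, for every $S$, some solution has $E\le E_0$ on $[0,S]$. This holds in particular if one solution has bounded energy. If a drive is not totally reflected, then for every $E_0$ there is a time by which \emph{all} solutions have exceeded $E_0$. This includes the medium initially at rest, and any gradual way of switching the drive on.

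\subsection{Forcing by breathers}

Take distinct points $\lambda_j=\omega_j+i\kappa_j=e^{i\theta_j}$, with $0<\theta_j<\pi$ and $1\le j\le n$, which are permuted by $\lambda_{j^*}=-\bar\lambda_j$. Take constants $\alpha_j\ne0$ with $\alpha_{j^*}=-\bar\alpha_j$, and put
\begin{equation}\label{hirota}
F_\pm=\sum_{I\subset\{1,\dots,n\}}\ \prod_{j\in I}\big(\pm\alpha_je^{i\omega_jt-\kappa_jx}\big)\prod_{\substack{j,l\in I\\ j<l}}c_{jl},\qquad
c_{jl}=\Big(\frac{\lambda_j-\lambda_l}{\lambda_j+\lambda_l}\Big)^2<0 .
\end{equation}
For real $x,t$ one has $F_-=\bar F_+\ne0$, and $u=4\arg F_+$ is a solution of finite energy on the whole line \cite{Hir,Date}. We take the branch that vanishes as $x\to+\infty$. This solution, plus any multiple of $2\pi$, will be called a \emph{standing multi-breather}. Each $\omega_j>0$ is the frequency of one breather, and the point $\lambda_j=i$, if present, adds a static kink. A single breather of frequency $\Omega$ reads
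\begin{equation}\label{breather}
u_b=4\arctan\Big[\frac{\kappa}{\Omega}\,\frac{\sin\Omega(t-t_0)}{\cosh\kappa(x-x_0)}\Big],\qquad\kappa=\sqrt{1-\Omega^2}.
\end{equation}

\subsection{Reflection and thresholds}

Call a drive \emph{exceptional} if its signal extends to a meromorphic function on $\mathbb C$, of order at most two, which is not a rational function of $e^{i\Omega t}$. Elliptic functions are examples. Trigonometric polynomials, the rescaled breather signals of \cite[Sec.~6]{GL2}, and all drives that fail to be real analytic are not exceptional.

\begin{theorem}\label{T1}
{\rm(a)} The signal of a totally reflected drive extends to a meromorphic function on $\mathbb C$ of order at most two.

{\rm(b)} A drive that is not exceptional is totally reflected if and only if it is the corresponding boundary value of a standing multi-breather.
\end{theorem}

\begin{theorem}\label{T2}
No nonconstant trigonometric polynomial is totally reflected, as a Dirichlet or as a Neumann drive. In particular, if $u(0,t)=A\sin\Omega t$ or $u_x(0,t)=B\sin\Omega t$ with nonzero amplitude, every solution has $\sup_tE(t)=\infty$.
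\end{theorem}

A sinusoid therefore always leaks energy, as the third harmonic seen in \cite{GL2} suggests. An exact threshold of total reflection appears when the waveform is left free. Call a drive \emph{half-wave symmetric} if it changes sign under $t\to t+T/2$.

\begin{theorem}\label{T3}
A half-wave symmetric Dirichlet drive that is not exceptional is totally reflected if and only if it equals $4\arg F_+(0,t)$, with all $\omega_j$ odd multiples of $\Omega$. The supremum of $\max|f|$ over these drives is
\begin{equation}\label{Astar}
A_*(\Omega)=4\sum_{n\ {\rm odd},\ 0<n\Omega<1}\arccos(n\Omega).
\end{equation}
For $1/3\le\Omega<1$ only the single breather remains, and $A_*=A_s$.
\end{theorem}

The Neumann counterpart is Theorem \ref{T4} in section \ref{sec:jos}. The ``if'' part of Theorem \ref{T1}(b) is immediate, because a multi-breather has finite conserved energy on the line. In the next three sections we assume that the drive is totally reflected. Constants $C$ may depend on the drive and on $E_0$.

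\section{Consequences of an energy bound}\label{sec:energy}

\subsection{Basic expressions}

With the Pauli matrices, let $Q_\pm=\cos(u/2)\sigma_1\pm\sin(u/2)\sigma_2$. Equation \eqref{SG} is the compatibility condition of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, where
\[
U=\frac1{4i}\big(-u_t\sigma_3+\lambda Q_+-\lambda^{-1}Q_-\big),\qquad
V=\frac1{4i}\big(-u_x\sigma_3+\lambda Q_++\lambda^{-1}Q_-\big).
\]
We write $\omega=(\lambda+\lambda^{-1})/2$, $k=(\lambda-\lambda^{-1})/2$, $\epsilon=\im\lambda$ and $R=e^{-iu\sigma_3/4}$. The Hermitian parts of $U-ik/2$ and of $V-i\omega/2$ are respectively
\begin{equation}\label{herm}
\frac\epsilon4\Big[(1+Q_+)+\frac{1+Q_-}{|\lambda|^2}\Big],\qquad
H=\frac\epsilon4\Big[(1+Q_+)-\frac{1+Q_-}{|\lambda|^2}\Big].
\end{equation}

Take a solution with $E\le E_0$ on $[0,S]$. By finite propagation speed, we may replace its initial data far away by their limiting value in $2\pi\mathbb Z$. This does not affect the boundary during $[0,S]$, and raises $E_0$ by at most one.

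For $\epsilon>0$ let $\Psi=\psi\,e^{i(kx+\omega t)/2}$ solve both linear equations, with $\psi=Re_0$ for large $x$, where $e_0=(1,-1)^{\mathsf T}/\sqrt2$. The vector $\psi$ is holomorphic in $\lambda$. The first matrix in \eqref{herm} is nonnegative, so $|\psi|\le1$.

The energy also bounds $\psi$ from below. For $\lambda=i\eta$ one has $\psi=\rho\,Re^{-i\vartheta\sigma_3/2}e_0$, where
\begin{align*}
2\vartheta_x&=-(u_t+u_x)+\eta\sin\vartheta+\eta^{-1}\sin(\vartheta+u),\\
4(\log\rho)_x&=\eta(1-\cos\vartheta)+\eta^{-1}\big(1-\cos(\vartheta+u)\big).
\end{align*}
Multiply the first equation by $\vartheta$ and integrate from infinity. For large $\eta$ this gives $\vartheta^2+\eta\int_x^\infty\vartheta^2\le C/\eta$ as long as $|\vartheta|\le1$, and hence for all $x$. The second equation then gives $-\log\rho\le C/\eta$. We fix $\eta\ge8$ so large that $|\psi|\ge e^{-1}$ at $\lambda=i\eta$.

Finally, integration of
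\[
(u_tu_x)_t=\big[\tfrac12u_t^2+\tfrac12u_x^2-1+\cos u\big]_x
\]
bounds $f_t^2+g^2$ in the mean over unit time intervals. Since $\int|2u_x\sin(u/2)|\,dx\le E$, the value $f$ is bounded too, after subtracting a multiple of $2\pi$ in the Neumann case.

\subsection{Limiting states}

From now on everything is evaluated at $x=0$. A \emph{state} is a triple $(f,g,\psi)$, defined for all real $t$ and having the given drive, such that $f,g$ are real, $\psi$ is holomorphic for $\epsilon>0$, and
\begin{equation}\label{state}
\begin{gathered}
\psi_t=(V-i\omega/2)\psi,\qquad|\psi|\le1,\qquad|\psi(t,i\eta)|\ge e^{-1},\\
|f|\le C,\qquad\int_t^{t+1}(f_t^2+g^2)\le C .
\end{gathered}
\end{equation}
Use locally uniform convergence for $f$ and $\psi$, and weak convergence in $L^2_{\rm loc}$ for $g$. By the theorems of Ascoli and Montel, the states form a compact metrizable set, invariant under the shift by $T$. It is not empty: take solutions on $[0,2nT]$, shift them by $nT$, and pass to a limit.

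We choose a minimal closed invariant subset $\mathcal M$. Every state of $\mathcal M$ is recurrent in both directions of time.

\subsection{The transfer matrix}

Let $\Phi(t,s)$ be the transfer matrix of $\Psi_t=V\Psi$, and let $\Theta(t,s)=e^{-i\omega(t-s)/2}\Phi(t,s)$. Both are holomorphic for $\lambda\ne0,\infty$, unitary for real $\lambda$, and continuous functions of the state. Moreover $\Theta(t,s)\psi(s)=\psi(t)$.

Consider the discs $D_0=\{|\lambda|<1/3\}$ and $D_\infty=\{|\lambda|>3\}\cup\{\infty\}$. In the upper half of either disc, let $\varpi(\lambda)$ be the harmonic measure of the semicircle.

\begin{lemma}\label{L1}
One has $\log\|\Theta(t,s)\|\le C\varpi$ in the upper half of $D_0$ for $t\ge s$, and in the upper half of $D_\infty$ for $t\le s$. The constant is independent of $t$, $s$ and the state.
\end{lemma}

\begin{proof}
We treat $D_0$ and take $s=0$; the other case is the same with time reversed. Let $\mathcal A$ be the upper half of the annulus $1/4<|\lambda|<1/2$. There $\gamma=|\im\omega|$ is comparable to $\epsilon$, and $\|H\|\le C\epsilon$.

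The function $G=-\log|\psi|$ is nonnegative and superharmonic in $\lambda$, and $G(t,i\eta)\le1$. The harmonic measure at $i\eta$ of the domain $\{|\lambda|>r,\ \epsilon>0\}$ has density at least $c\sin(\arg\lambda)$ on its semicircle. Integrating over $r$, we get
\begin{equation}\label{L1bound}
\int_{\mathcal A}G(t,\lambda)\,\epsilon\,d^2\lambda\le C\qquad\text{for all }t.
\end{equation}

Fix $\lambda\in\mathcal A$ with $\psi\neq0$. In a unitary frame whose first vector is $\psi/|\psi|$, the equation for $\Theta$ is upper triangular. The off-diagonal coefficient is at most $2\|H\|$ in modulus. Since $|\det\Theta|=e^{-\gamma t}$, the diagonal entries of $\Theta(t,0)$ have moduli $|\psi(t)|/|\psi(0)|$ and $e^{-\gamma t}|\psi(0)|/|\psi(t)|$. The remaining entry is then bounded by $C\epsilon\int_0^te^{2G(s)-\gamma s}ds$. Therefore
\[
\|\Theta(t,0)\|\le Ce^{M},\qquad M=\sup_{s\ge0}\big(2G(s)-\gamma s/2\big).
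\]

Now $|G_s|\le C\epsilon$. Choose $b>1$ close to $1$, independently of $\lambda$, so that $2G(s)\le2G(b^j)+\gamma s/4$ for $b^j\le s\le b^{j+1}$. With $\Sigma=\sum_{j\ge0}b^{-j/2}G(b^j)$ we obtain
\[
M\le C+2\Sigma+\sup_{s\ge0}\big(2\Sigma\sqrt s-\gamma s/4\big)\le C(1+\Sigma^2/\epsilon).
\]
By \eqref{L1bound}, $\int_{\mathcal A}\Sigma\epsilon\le C$. Thus $v=\log^+\|\Theta(t,0)\|$ satisfies $v^{1/8}\le C+C(\Sigma\epsilon)^{1/4}\epsilon^{-3/8}$, and H\"older's inequality gives $\int_{\mathcal A}v^{1/8}\le C$.

Extended by zero below the real axis, $v$ is continuous and subharmonic. For such nonnegative functions the Hardy--Littlewood inequality holds (cf.\ \cite{FS}):
\[
v(\lambda)^{p}\le C_pr^{-2}\int_{|\lambda'-\lambda|<r}v^p,\qquad 0<p<1 .
\]
To check it, let $\delta$ be the distance to the boundary of the disc, and maximize $\delta^{2/p}v$. Then apply the mean value inequality on the disc of radius $\delta/2$ about the maximum point, where $v$ is at most $2^{2/p}$ times its central value.

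We conclude that $v\le C$ on $|\lambda|=1/3$. For fixed $t$ the function $v$ is bounded in $D_0$, because $H\le\epsilon/2$. The maximum principle gives $v\le C\varpi$. In $D_\infty$ one uses $-H\le\epsilon/(2|\lambda|^2)$ instead.
\end{proof}

\subsection{Absence of radiation}

Take a state of $\mathcal M$, and multiples $t_n\to+\infty$ of $T$ along which its shifts return to it. By Lemma \ref{L1}, a subsequence of $\Theta(t_n,0)$ converges in the upper half of $D_0$ to a holomorphic matrix $P$. It satisfies $\det P=0$ and $P\psi(0)=\psi(0)$, so it is a projector of rank one.

For such a projector $\|P-P^*\|^2=\|P\|^2-1$, and by Lemma \ref{L1} this tends to zero at the real axis. Schwarz reflection therefore extends $P$ holomorphically to all of $D_0$. The same bounds hold for
\[
P(t)=\lim\Theta(t+t_n,t)=\Phi(t,0)P\,\Phi(t,0)^{-1}.
\]
In $D_\infty$ we use $t_n\to-\infty$. The matrix $N=1-2P$ is then holomorphic and uniformly bounded in both discs, Hermitian for real $\lambda$, and
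\begin{equation}\label{N}
N_t=[V,N],\qquad N^2=1,\qquad\tr N=0,\qquad N\psi=-\psi .
\end{equation}

The leading order of \eqref{N} gives $N(t,\infty)=\pm Q_+$ and $N(t,0)=\pm Q_-$. With a minus sign, \eqref{herm} would make $|\psi|$ grow exponentially in one direction of time, for large or small imaginary $\lambda$. So both signs are plus. Using $\partial_tQ_\pm=\pm f_t[\sigma_3,Q_\pm]/4i$, the next orders give
\begin{equation}\label{expand}
\begin{aligned}
N&=Q_+-(f_t+g)\sigma_3\lambda^{-1}+N_2\lambda^{-2}+\cdots,&\quad\tr Q_+N_2&=-(f_t+g)^2,\\
N&=Q_-+(f_t-g)\sigma_3\lambda+N_2'\lambda^{2}+\cdots,&\quad\tr Q_-N_2'&=-(f_t-g)^2 .
\end{aligned}
\end{equation}
In particular $f_t$ and $g$ are continuous.

The first two equations in \eqref{N} and the values at $0$ and $\infty$ determine $N$ from $(f,g)$. Indeed, the leading coefficient of the difference of two solutions would both commute and anticommute with $Q_\pm$. Hence $N$ depends continuously on the state. It also inherits the symmetries of $V$:
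\begin{equation}\label{sym}
N(-\lambda)=-\sigma_3N(\lambda)\sigma_3,\qquad N(-\bar\lambda)=\sigma_1\overline{N(\lambda)}\sigma_1 .
\end{equation}

\section{Continuation to complex time}\label{sec:complex}

\begin{lemma}\label{L2}
To each state of $\mathcal M$ belongs an entire function $\tau(t)$, without real zeros, with the following properties.
\begin{enumerate}
\item[\rm(i)] The functions $\tau$, $\tau e^{\pm if/2}$ and $\tau(f_t+g)$ are entire of order at most two. They depend continuously on the state, locally uniformly in $t$.
\item[\rm(ii)] $J:=f_t^2+g^2+2\cos f=8(\log\tau)_{tt}$.
\item[\rm(iii)] All residues of $f_tg$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W(t)=\lambda N/4i$ on $D_\infty$ and $W(t)=N/(4i\lambda)$ on $D_0$, and write $W=W(0)$ and $\Phi=\Phi(t,0)$. By \eqref{expand}, $V-W(t)$ is holomorphic in both discs. So is $Y=\Phi e^{-tW}$, since $Y_t=(V-W(t))Y$. Its values at $\infty$ and $0$ are
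\begin{equation}\label{Y}
Y_\infty=e^{-i(f(t)-f(0))\sigma_3/4},\qquad Y_0=Y_\infty^{-1}.
\end{equation}

On the pair of circles $|\lambda|=4$ and $|\lambda|=1/4$, split $L^2=\mathcal H_+\oplus\mathcal H_-$. Here $\mathcal H_+$ consists of the functions holomorphic between the circles. The space $\mathcal H_-$ consists of those holomorphic in the two complementary discs and vanishing at $\infty$. The projection $\Pi$ on $\mathcal H_+$ keeps the nonnegative powers of $\lambda$ from the outer circle and the negative powers from the inner one. Let $\Pi'=1-\Pi$.

Multiplication by $\Phi^{\pm1}$ preserves $\mathcal H_+$, and multiplication by $Y^{\pm1}$ preserves $\mathcal H_-$. Hence the operator $K(t)=\Pi e^{tW}$ on $\mathcal H_+$, which is entire in $t$, has for real $t$ the inverse $K^{-1}=\Phi^{-1}\Pi Y$.

With $W_+=\Pi W$ on $\mathcal H_+$, define
\[
\tau=\det\big(Ke^{-tW_+}\big),\qquad Ke^{-tW_+}=1+\int_0^t\Pi e^{sW}\Pi'We^{-sW_+}\,ds .
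\]
The integral maps $\mathcal H_+$ to functions holomorphic in $1/8<|\lambda|<8$, with norm at most $e^{C(1+|t|)}$. Its singular values therefore obey $s_j\le e^{C(1+|t|)-cj}$. For a trace class operator $B$, both $\det(1+B)$ and $\det(1+B)(1+B)^{-1}$ are analytic in $B$ and bounded by $\prod(1+s_j)$ \cite[Chs.~IV, V]{GK}. So $\tau$ and $\tau K^{-1}$ are entire, bounded by $e^{C(1+|t|)^2}$, and continuous in the state.

Apply $e^{tW}K^{-1}$ to the columns of the identity matrix. The result $Z$ is holomorphic in the two complementary discs, and for real $t$ it equals $Y^{-1}Y_\infty$. The Taylor coefficients of $\tau Z$ at $\lambda=0$ and $\lambda=\infty$ are entire in $t$, of order at most two. By \eqref{Y}, the value of $Z$ at $\lambda=0$ is $e^{-i(f(t)-f(0))\sigma_3/2}$. At infinity write $Z=1+Z_1/\lambda+\cdots$. The identity $Z^{-1}N|_{t=0}Z=Y_\infty^{-1}NY_\infty$ gives
\[
(f_t+g)\sigma_3=(f_t+g)|_{t=0}\,\sigma_3-[Q_+|_{t=0},Z_1].
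\]
This proves (i).

For real $t$ we have
\[
(\log\tau)_t=\Tr(K^{-1}K_t-W_+)=\Tr(\Phi^{-1}\Pi\Phi\,\Pi'W).
\]
Since $(\Phi^{-1}\Pi\Phi)_t=\Phi^{-1}\Pi V\Pi'\Phi$ and $\Pi'\Phi\Pi'=\Pi'\Phi$, it follows that
\[
(\log\tau)_{tt}=\Tr\big(\Pi V\Pi'W(t)\big).
\]
The range of the last operator lies in the space of functions $a+b/\lambda$. By \eqref{expand}, its two diagonal blocks there are $-Q_+(N_2-Q_-)/16$ and $-Q_-(N_2'-Q_+)/16$. As $\tr Q_+Q_-=2\cos f$, their traces add up to $J/8$. This proves (ii).

Finally, the equation for $Y$ gives $-4i\,\partial_tZ_1=Y_\infty^{-1}(Q_--N_2)Y_\infty$, whence
\[
-4i\,\partial_t\tr(Q_+|_{t=0}Z_1)=(f_t+g)^2+2\cos f=J+2f_tg .
\]
Together with (ii), this shows that $f_tg$ has a meromorphic primitive.
\end{proof}

Theorem \ref{T1}(a) follows from (i). Note also that $f_t$ and $g$ are holomorphic away from the zeros of $\tau$, and that $f_t$ has only simple poles, with residues in $2i\mathbb Z$.

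\section{Characteristics of the reflecting state}\label{sec:state}

\subsection{Periodicity}

Assume now that the drive is not exceptional, so that the signal is rational in $e^{i\Omega t}$. Its zeros and poles form a set $\Lambda$ which is finite modulo $T$ and does not depend on the state.

\emph{All zeros of $\tau$ lie in $\Lambda$.} Consider a point outside $\Lambda$. In the Dirichlet case, a zero of $\tau$ there would give $g$ a simple pole by (ii), and this contradicts (iii). In the Neumann case, (iii) excludes a pole of $f_t$. Then $J$ is holomorphic, and $\tau\neq0$.

Label each point of $\Lambda$ with the multiplicity $m\ge0$ of $\tau$ and with the principal part of the response $w$. By Hurwitz's theorem $m$ is a locally constant function on $\mathcal M$. The principal part is continuous, and for given $m$ it takes finitely many values. In the Dirichlet case (ii) fixes it up to sign. In the Neumann case it is a simple pole with residue in $2i\mathbb Z$, of modulus at most $2m$.

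The labels are therefore locally constant, and by compactness there are finitely many of them. Let $\ell_n$ list the labels in the strip $nT\le\re t<(n+1)T$. By (ii), shifting the state shifts the sequence $(\ell_n)$.

Two bounds will be needed. By compactness and shift invariance, $w$ is uniformly bounded in every horizontal strip, outside any fixed neighbourhood of $\Lambda$. Moreover, Hadamard's factorization gives
\begin{equation}\label{had}
J=\text{const}-8\sum_{t_*\in\Lambda}\frac{m(t_*)}{(t-t_*)^2},
\end{equation}
so $J$ is uniformly bounded at positive distance from $\Lambda$.

\begin{lemma}\label{L3}
If two states of $\mathcal M$ have the same $\ell_n$ for all $n\ge0$, they have the same response and the same $\ell_n$ for all $n$.
\end{lemma}

\begin{proof}
Mark the second state by a tilde. Both $w-\tilde w$ and $J-\tilde J$ are holomorphic for $\re t>0$. By the maximum principle, $w-\tilde w$ is bounded in each half-strip $\re t\ge1$, $|\im t|\le C$.

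\emph{Dirichlet case.} The function $f_t$ has poles. Otherwise $e^{if}$ would be entire, zero-free and of finite order, so $f$ would be a polynomial and hence constant.

Let $h=g-\tilde g$, so that $h(g+\tilde g)=J-\tilde J$. Consider a pole of $f_t$ with $\re t>0$. If $g$ has a pole there, so does $g+\tilde g$, and $h$ vanishes. If not, (iii) shows that $g$ and $\tilde g$ both vanish. Thus $h$ vanishes on an arithmetic progression of step $T$.

Next, $f_t$ is rational in $e^{i\Omega t}$, and it grows at most polynomially, being a logarithmic derivative of a function of finite order. So it has a limit $\nu$ as $\im t\to+\infty$, and $\nu$ is real because $e^{if/2}$ is periodic. For large $\im t$, (ii) and \eqref{had} give $g^2=-2\cos f+O(1)$. If $\nu=0$, then $g$ and $\tilde g$ are bounded there. If $\nu\ne0$, then $|\cos f|\to\infty$ and $g=\pm\sqrt{-2\cos f}+o(1)$, with a $T$-periodic branch of the root. The sign is a continuous invariant function of the state, so it is constant on $\mathcal M$.

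In both cases $h$ is bounded for large $\im t$, and by reality also for large $-\im t$. Hence $h$ is bounded in $\re t\ge1$. Its zeros violate Blaschke's condition, so $h=0$.

\emph{Neumann case.} If $f_t$ has no poles for any state of $\mathcal M$, then $f$ and $\tilde f$ are constant as above, and the claim is clear. Otherwise, by minimality, the poles of $f_t$ recur with bounded gaps for every state.

Let $\Delta=f-\tilde f$, which is holomorphic for $\re t>0$. At a pole of $f_t$ in this half-plane, $f_t^2-\tilde f_t^2$ has at most a simple pole. By (ii) the same is true of $\cos f-\cos\tilde f$. But one of $e^{\pm if}$ has a pole of order at least two, so $\Delta\in2\pi\mathbb Z$ at that point.

Since $\Delta$ is bounded in half-strips, a single value $2\pi j$ is taken on a set of such points with $\sum|t_*|^{-1}=\infty$. The function $e^{i\Delta}$ is meromorphic of finite order and has no zeros or poles for $\re t>0$. So $\Delta$ grows at most polynomially in $\re t\ge1$. Blaschke's condition, applied to $(\Delta-2\pi j)/t^r$ with large $r$, gives $\Delta=2\pi j$.

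In each case $J-\tilde J$ is constant, so all the labels agree.
\end{proof}

By Lemma \ref{L3} and compactness, there is an $r$ such that $\ell_0,\dots,\ell_r$ determine $\ell_{-1}$. The alphabet is finite, so the sequence $(\ell_n)$ is periodic. Applying Lemma \ref{L3} to a state and its shift, we see that $w$ has a period $L\in T\mathbb N$. Since $f$ is bounded, both $f$ and $g$ have period $L$.

\subsection{Identification}

The remaining step parallels the description of homoclinic orbits of the periodic sine-Gordon equation \cite{EFM}, with $x$ and $t$ exchanged.

By uniqueness $N$ has period $L$, so $\Theta(L,0)$ acts on the range of $P$ as a scalar $\mu(\lambda)$. The formula $\Phi=Ye^{tW}$ shows that $\mu$ is holomorphic in each disc, and by \eqref{Y} it equals $1$ at $0$ and $\infty$. Since $\psi(jL)=\mu^j\psi(0)$ is bounded for $j\in\mathbb Z$, we have $|\mu|=1$ on the upper half-discs. Hence $\mu=1$, and in both discs
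\[
\Phi(L,0)=\cos(\omega L/2)-iN|_{t=0}\sin(\omega L/2).
\]

Consequently $N$ is a rational function of $\lambda$, and its poles have real $\omega$. It has no real poles, because on the real axis it is a Hermitian involution. The poles are therefore simple and lie on the unit circle. By \eqref{sym} they are $\pm\lambda_1,\dots,\pm\lambda_n$, with $\lambda_j$ as in section \ref{sec:line}.

At $t=0$, let $\chi(\lambda)$ be a polynomial vector without zeros that spans the range of $P$. By \eqref{sym}, the kernel of $P$ is spanned by $\sigma_3\chi(-\lambda)$. The zeros of $\det(\chi(\lambda),\sigma_3\chi(-\lambda))$ are the poles of $P$, with the same orders, and $P$ is regular at infinity. So $\chi$ has degree $n$, and we normalize its leading coefficient to be $R\,(1,-1)^{\mathsf T}$.

Put $\chi(t)=\Theta(t,0)\chi$. The formula $\Phi=Ye^{tW}$ shows that this is again a polynomial, and by \eqref{Y}
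\[
\chi(t)=R\,(p,-q)^{\mathsf T},\qquad p,q\text{ monic of degree }n .
\]
At $\lambda=0$ it is an eigenvector of $Q_-$ with eigenvalue $-1$, so $e^{if}=p(0)/q(0)$. At $\lambda_j$ the two vectors $\chi(\lambda)$ and $\sigma_3\chi(-\lambda)$ are proportional. This gives
\begin{equation}\label{date}
p(-\lambda_j)=b_jp(\lambda_j),\qquad q(-\lambda_j)=-b_jq(\lambda_j),\qquad b_j=b_j^0e^{i\omega_jt}\neq0 .
\end{equation}
The second symmetry in \eqref{sym} gives $q(\lambda)=(-1)^n\overline{p(-\bar\lambda)}$ and $b_{j^*}=-\bar b_j$.

These are the equations of the direct construction of multi-solitons \cite{Date}, which we use in the following form. With $b_j=b_j^0e^{i\omega_jt-\kappa_jx}$, the system \eqref{date} is uniquely solvable for all real $x,t$. The formula $e^{iu}=p(0)/q(0)$ then defines a solution of \eqref{SG}, and $R\,(p,-q)^{\mathsf T}e^{i(kx+\omega t)/2}$ solves its Lax pair.

Cramer's rule, with the determinants expanded into Vandermonde determinants, gives
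\[
p(0)=\frac{F_+}{F_-}\prod_j\lambda_j,\qquad q(0)=\frac{F_-}{F_+}\prod_j\lambda_j,\qquad
\alpha_j=b_j^0\prod_{l\ne j}\frac{\lambda_l+\lambda_j}{\lambda_l-\lambda_j}.
\]
So this solution is a standing multi-breather. After adding a multiple of $2\pi$ it equals $f$ at $x=0$. Its matrix $V$ then acts on $\chi$ in the same way as ours, so its gradient at $x=0$ is $g$. This completes the proof of Theorem \ref{T1}.

\section{Bifurcation threshold}\label{sec:threshold}

\subsection{Behaviour at imaginary infinity}

Let $\im t\to+\infty$ in \eqref{hirota}, and divide $F_\pm$ by the term with $I=I_-=\{j:\omega_j<0\}$.

If there is a kink, the quotients tend to $1\pm i\rho e^{-x}$ with a real $\rho\ne0$. Then $e^{if/2}$ has a finite nonzero limit different from $\pm1$, and $g$ has a finite nonzero limit. Either fact is incompatible with half-wave symmetry of the corresponding drive.

If there is no kink, put $z_j=e^{i\omega_jt}$ for $\omega_j>0$. The quotients are $1\pm\sum(a_j+a_j')z_j$, plus monomials of higher degree in the $z_j$. The coefficient $a_j\propto e^{-\kappa_jx}$ comes from adding $j$ to $I_-$, and $a_j'\propto e^{\kappa_jx}$ comes from removing $j^*$. Since all $c_{jl}$ are negative,
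\[
\frac{a_j}{a_j'}=-|\alpha_j|^2e^{-2\kappa_jx}\,c_{jj^*}\prod_{l\in I_-\setminus\{j^*\}}c_{jl}c_{j^*l}>0 .
\]
From $u=2i\log(F_-/F_+)$ modulo $2\pi$ we obtain convergent expansions
\begin{equation}\label{infty}
f\equiv\sum f_jz_j+\cdots\pmod{2\pi},\qquad g=\sum g_jz_j+\cdots,\qquad|g_j|<|f_j| .
\end{equation}
Here $f_j=-4i(a_j+a_j')$ and $g_j=4i\kappa_j(a_j-a_j')$. The dots stand for monomials of odd degree at least three.

With or without a kink, $f_t$ and $g$ stay bounded as $\im t\to\pm\infty$. A nonconstant trigonometric polynomial does not, and it is not exceptional. This proves Theorem \ref{T2}.

\subsection{The largest reflected amplitude}

Let $f$ be half-wave symmetric, not exceptional and totally reflected. By Theorem \ref{T1} it comes from a multi-breather, which has no kink.

Suppose that some $\omega_j>0$ is not an odd multiple of $\Omega$, and take the smallest. A higher monomial in \eqref{infty} with this frequency would be a product of an odd number of $z_l$ with $\omega_l<\omega_j$. Its frequency would then be an odd multiple of $\Omega$, which is impossible. So the term $f_jz_j\neq0$ is not cancelled, contrary to the symmetry of $f$.

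Hence all frequencies are odd multiples of $\Omega$. Conversely, for such frequencies the shift by $T/2$ exchanges $F_+$ and $F_-$. So $4\arg F_+$ is half-wave symmetric, and the additive multiple of $2\pi$ is zero.

It remains to bound the amplitude. Bounds of this additive type are known for other classes of solutions; see \cite{BT,Wri} for finite-gap ones. We use the classical Darboux transformation. Adding a pair $\lambda_j,\lambda_{j^*}$ with $\omega_j>0$ to \eqref{date} multiplies the vector $(p,q)^{\mathsf T}$ by a matrix
\[
\begin{pmatrix}\lambda^2+c&d\lambda\\ d'\lambda&\lambda^2+c'\end{pmatrix}.
\]
At $\lambda_j$ this matrix must annihilate
\[
\phi=\big(p(-\lambda_j)-b_jp(\lambda_j),\ -q(-\lambda_j)-b_jq(\lambda_j)\big)^{\mathsf T},
\]
and at $\lambda_{j^*}$ it must annihilate $\sigma_1\bar\phi$. The first row gives
\[
-c=\frac{\lambda_j|\phi_1|^2+\bar\lambda_j|\phi_2|^2}{\bar\lambda_j|\phi_1|^2+\lambda_j|\phi_2|^2}.
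\]
Now $e^{iu/2}=p(0)/\prod\lambda_l$ is multiplied by $-c$. So $u$ increases by
\[
4\arctan\Big(\frac{|\phi_1|^2-|\phi_2|^2}{|\phi_1|^2+|\phi_2|^2}\,\tan\theta_j\Big).
\]
The principal branch is the right one, since this expression is continuous and tends to zero as $x\to+\infty$.

The increment is at most $4\theta_j=4\arccos\omega_j$ in modulus. As $b_j^0$ varies, $\phi$ at $x=t=0$ takes all directions except two, so the increment there comes arbitrarily close to $4\theta_j$. The frequencies are distinct, and adding the breathers one at a time proves \eqref{Astar} and Theorem \ref{T3}.

New terms enter \eqref{Astar} at $\Omega=1/3,1/5,\dots$. These are the points where a further harmonic falls into the gap, which is the reason given in \cite{GL2} for the anomalies observed near $0.33$ and $0.18$. Formula \eqref{Astar} is a supremum over waveforms and does not predict the size of those anomalies for a sinusoid.

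\section{Josephson junction}\label{sec:jos}

\subsection{The model}

For a long junction irradiated at one end, the drive is $g$. Theorems \ref{T1} and \ref{T2} apply as they stand. The threshold is more delicate than in the Dirichlet case, because the coefficients $g_j$ in \eqref{infty} may vanish.

Call a Neumann drive \emph{simple} if it is half-wave symmetric and rational in $e^{i\Omega t}$, its zeros are real, and its poles are simple with nonzero constant term in the Laurent expansion. This class contains
\begin{equation}\label{family}
g(t)=\frac{B\sin\Omega t}{1+\beta\sin^2\Omega t},\qquad B\ne0,\quad\beta\ge0 .
\end{equation}
Indeed, for $\beta>0$ the constant term at a pole with $\sin\Omega t=s$ is $B/(4\beta s(1-s^2))$. Up to a time shift, the family \eqref{family} includes the sinusoid and every nonzero multiple of the gradient of \eqref{breather}.

\subsection{Bifurcation threshold}

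\begin{theorem}\label{T4}
Let $1/3\le\Omega<1$. A simple Neumann drive is totally reflected if and only if it is the gradient at $x=0$ of a single breather \eqref{breather}. The largest amplitude of such a drive is $B_s=2(1-\Omega^2)$.
\end{theorem}

\begin{proof}
Let the drive be totally reflected, and take a state of $\mathcal M$. The zeros of $\tau$ lie in $\Lambda$ and are not real, so they are exactly the poles of $g$. We claim that they are simple.

Near such a pole write $\zeta=t-t_*$ and $g=r_0/\zeta+r_1+\cdots$, with $r_0r_1\ne0$. By (ii), $J=-8m/\zeta^2+O(1)$. Since $g^2$ has a nonzero residue, $f$ must be singular, and one of $e^{\pm if}$ has a pole of order exactly two. Replacing $f$ by $-f$ if necessary, we have $f_t=2i/\zeta+b+\cdots$ and $e^{if}=a\zeta^{-2}(1+ib\zeta+\cdots)$. Then (ii) and (iii) give
\[
r_0^2+a-4=-8m,\qquad i(4+a)b+2r_0r_1=0,\qquad2ir_1+r_0b=0 .
\]
The last equation shows that $b\ne0$. Eliminating $r_1$ gives $r_0^2+a+4=0$, so $m=1$.

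By \eqref{had}, $J$ now has period $T/2$. The state is a multi-breather without kink; order its frequencies as $\omega_1<\omega_2<\cdots$. By \eqref{infty}, $J$ contains only monomials of even degree. The coefficient of $z_1z_j$ is a nonzero multiple of $g_1g_j-(1+\omega_1\omega_j)f_1f_j$, which does not vanish.

The lowest term $z_1^2$ gives $\omega_1\in\Omega\mathbb Z$. If $j$ were the first index with $\omega_j-\omega_1\notin2\Omega\mathbb Z$, the term $z_1z_j$ would have a frequency outside $2\Omega\mathbb Z$, shared by no other monomial. So all frequencies are multiples of $\Omega$ of the same parity. They cannot be even, because $g$ is half-wave symmetric and nonzero. For $\Omega\ge1/3$ only the frequency $\Omega$ remains. The converse is part of Theorem \ref{T1}.

Finally, put $y=\sinh\kappa x_0$ and $s=(\kappa/\Omega)\sin\Omega(t-t_0)$. The gradient of \eqref{breather} at $x=0$ is $4\kappa sy/(1+s^2+y^2)$. Its maximum over $y$ and $t$ is $2\kappa^2$, as computed in \cite{GL2}.
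\end{proof}

\section{Conclusion}

On the sine-Gordon half-line, bounded energy under periodic forcing is a rigid property. Outside the exceptional class, the drive must be the boundary value of a standing multi-breather. A sinusoid never is, so it supplies unbounded energy from any initial state. The values \eqref{GL} are, for $\Omega\ge1/3$, the exact upper limits of total reflection in the classes of waveforms of Theorems \ref{T3} and \ref{T4}. Below $1/3$ the Dirichlet value must be replaced by \eqref{Astar}.

Some questions remain. We have not decided whether an exceptional drive can be totally reflected, nor whether $B_s$ bounds the reflected half-wave symmetric Neumann drives that are not simple. The argument gives no rate of growth for the energy, so it does not measure the jump in transmitted power that a sinusoid produces near \eqref{GL}. It also relies on integrability, and does not cover the discrete or damped chain.

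\end{document}
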